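\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantitative Minimality of Area-Minimizing Hypersurfaces and Hypercones with Arbitrary Singular Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
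\maketitle

\begin{abstract}
We first prove that if $E$ minimizes perimeter in $B_{2R}\subset\R^{n+1}$, then
\[
 \frac{\Per(F;B_R)-\Per(E;B_R)}{R^n}\geq c(n)\left(\frac{|F\triangle E|}{R^{n+1}}\right)^2
\]
whenever $F\triangle E\Subset B_R$. Niu obtained this inequality for cones, with a constant depending on the cone. Second, we extend Niu's weighted characterization of strict stability and strict minimality to cones with singular links. A nonflat area-minimizing hypercone $\C=\partial E$ with regularity scale $\rho$ satisfies
\[
 \Per(F;B_R)-\Per(E;B_R)\geq c\int_{F\triangle E}\frac{\dist(x,\C)}{\rho(x)^2}\,dx
\]
for some $c>0$ and all such $R$ and $F$ if and only if it is strictly stable and strictly minimizing and its nonflat blow-up limits away from the vertex satisfy inequalities of the same form. When these limits are cones, as they always are in $\R^9$, the criterion involves only strict stability and strict minimality. The proofs use no minimal foliation.
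\end{abstract}

\begingroup
\footnotesize
\tableofcontents
\endgroup

\section{Introduction}

A quantitative minimality theorem bounds the distance from a competitor to a minimizer by the excess energy of the competitor. The model is the sharp quantitative isoperimetric inequality \cite{FMP}. For the Plateau problem, De Philippis and Maggi \cite{DPM} proved such a theorem for smooth, strictly stable, uniquely minimizing hypersurfaces. They also treated all but six of the area-minimizing Lawson cones, and Liu \cite{Liu} settled those six.

Niu \cite{Niu1} then proved two inequalities for regular area-minimizing hypercones, that is, those with a smooth link. The first bounds the square of the enclosed volume by the perimeter deficit. He later extended it to all area-minimizing hypercones \cite{Niu2}, with a constant that depends on the cone. The second is a weighted inequality, which holds exactly when the cone is strictly stable and strictly minimizing. His proofs use the foliations of Hardt and Simon \cite{HS} and Wang \cite{Wang}. In this paper we remove the cone assumption from the first result and make its constant dimensional. We also extend the second result to cones with singular links.

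Let $n\geq2$, let $\Omega\subset\R^{n+1}$ be open, and let $E$ have locally finite perimeter in $\Omega$. A \emph{competitor} is a set $F$ of locally finite perimeter with $F\triangle E\Subset\Omega$. Its deficit is
\[
 D(F)=\Per(F;\Omega')-\Per(E;\Omega'),\qquad F\triangle E\Subset\Omega'\Subset\Omega .
\]
We call $E$ a \emph{minimizer} in $\Omega$ if $D(F)\geq0$ for all competitors.

\begin{theorem}\label{thm:quad}
Let $U\Subset\Omega\subset\R^{n+1}$ be open sets. There is $c=c(n,U,\Omega)>0$ such that
\[
 D(F)\geq c\,|F\triangle E|^2
\]
for every minimizer $E$ in $\Omega$ and every competitor with $F\triangle E\Subset U$. In particular, if $E$ is a minimizer in $B_{2R}$ and $F\triangle E\Subset B_R$, then
\[
 \frac{D(F)}{R^n}\geq c(n)\left(\frac{|F\triangle E|}{R^{n+1}}\right)^2 .
\]
\end{theorem}

This contains \cite[Theorem~1]{Niu1} and \cite[Theorem~1]{Niu2}. Nothing is assumed about the singular set or the tangent cones. Small normal graphs show that the exponent $2$ cannot be lowered.

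\begin{remark}
The statement is false in higher codimension, even for regular cones. Let $T_\eps=\{z^k-w^k=\eps^k\}\subset\mathbb C^2$. On $1\leq|w|\leq2$, the curve $T_\eps$ is a graph of $C^1$ size $O(\eps^k)$ over the cone $T_0$. Cutting off this graph gives a competitor $T$ for $T_0$. Its tangent planes are complex outside the transition region and within $O(\eps^k)$ of complex lines inside it. By the K\"ahler calibration its area deficit is $O(\eps^{2k})$. Now fix a compactly supported $2$-form on which $T_1-T_0$ does not vanish, and dilate it by $\eps$. Testing with this form shows that every filling of $T-T_0$ has mass at least $c\eps^3$. So the quadratic inequality fails for $k\geq4$, and no exponent works for all $k$. See \cite{DL} for the related failure of strict stability for complex cones.
\end{remark}

We turn to the weighted inequality. Write $d(x)=\dist(x,\partial E)$. By \cite[Theorem~3]{Niu1}, a regular area-minimizing hypercone $\C=\partial E$ is strictly stable and strictly minimizing if and only if, for some $c>0$ and all competitors,
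\begin{equation}\label{eq:Niu}
 D(F)\geq c\,\cW_0(F),\qquad \cW_0(F)=\int_{F\triangle E}\frac{d(x)}{|x|^2}\,dx .
\end{equation}
Both strictness conditions make sense for singular links; see Section~\ref{sec:prelim}. Cui \cite{Cui} constructed many such cones that satisfy them. He also showed that a subcalibration with signed divergence at least $c\,d/|x|^2$ yields both conditions, as well as \eqref{eq:Niu}.

When the link is singular, we replace $|x|$ by the regularity scale (cf.\ \cite{CN}). For a minimizer $E$ in $\Omega$, with $M=\Omega\cap\partial E$, and any $x\in\Omega$, set
\[
 \rho(x)=\sup\bigl\{r: B_r(x)\subset\Omega,\ M\cap B_r(x)\text{ is smooth with }|A_M|\leq1/r\bigr\},
\]
with $\rho=0$ on $\Sing M$. A minimizer in $\R^{n+1}$ is called \emph{entire}, and \emph{nonflat} if $M$ is neither empty nor a hyperplane. For a nonflat entire minimizer, let $\sigma(E)$ be the largest $c\geq0$ such that all competitors satisfy
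\begin{equation}\label{eq:strong}
 D(F)\geq c\,\cW(F),\qquad \cW(F)=\int_{F\triangle E}\frac{d(x)}{\rho(x)^2}\,dx .
\end{equation}
A nonflat cone has $\rho(x)\leq|x|$, so \eqref{eq:strong} implies \eqref{eq:Niu}. If the cone is regular, $\rho$ is comparable to $|x|$ and the two inequalities are equivalent.

For a cone $\C=\partial E$, let $\cB(\C)$ be the family of nonflat limits of $(E-x_j)/r_j$ with $x_j\in\mathbb S^n$ and $r_j\downarrow0$. Each member splits off a line. The family is empty if $\C$ is regular.

\begin{theorem}\label{thm:char}
Let $\C=\partial E$ be any nonflat area-minimizing hypercone. The following are equivalent.
\begin{enumerate}[(a)]
\item $\C$ is strictly stable and strictly minimizing, and $\sigma(N)>0$ for each $N\in\cB(\C)$.
\item $\sigma(E)>0$.
\end{enumerate}
Consequently, if $\sigma(N)>0$ for each $N\in\cB(\C)$, then \eqref{eq:Niu} holds if and only if $\C$ is strictly stable and strictly minimizing.
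\end{theorem}

For nonflat regular cones this is \cite[Theorem~3]{Niu1}. No uniform bound on $\sigma(N)$ is required. Euclidean factors do not change $\sigma$, so the last condition in (a) concerns hypersurfaces of lower dimension, and the theorem can be iterated. Every nonflat cone can be written as $\C_0\times\R^k$, where $\C_0$ has no translation symmetry. We call $\C_0$ its \emph{cross-section}.

\begin{theorem}\label{thm:conical}
Let $\C=\partial E$ be a nonflat area-minimizing hypercone such that every member of $\cB(\C)$ is a translate of a cone. Then $\sigma(E)>0$ if and only if the cross-sections of $\C$ and of all these cones are strictly stable and strictly minimizing.

The hypothesis holds if each tangent cone of $\C$ at a nonzero singular point is a regular cone times a line. In that case $\cB(\C)$ consists of the translates of these tangent cones. In particular, the hypothesis holds for every nonflat area-minimizing hypercone in $\R^9$.
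\end{theorem}

The next result explains why we use $\rho$ and pass to cross-sections. The weight $|x|^{-2}$ gives no information about a cone once it is multiplied by $\R^3$.

\begin{proposition}\label{prop:product}
For every area-minimizing hypercone $\C'$, the cone $\C'\times\R^3$ satisfies \eqref{eq:Niu} with $c=1/9$. It is therefore strictly stable and strictly minimizing.
\end{proposition}

\begin{remark}
We leave two questions open. The condition on $\cB(\C)$ is necessary for \eqref{eq:strong}, but we do not know whether strict stability and strict minimality alone imply the weaker inequality \eqref{eq:Niu} for every cone. Also, Theorem~\ref{thm:quad} is an interior estimate. It does not settle the version for singular Plateau solutions proposed in \cite{Niu2}, in which competitors may vary up to the boundary.
\end{remark}

Theorem~\ref{thm:quad} follows from a Harnack inequality for the volume between a minimizer and an almost minimizer. We combine it with a penalization argument in the spirit of \cite{White,CL}. Normalizing the separation of two minimizers and applying the Bombieri--Giusti inequality to the limit is an idea of Simon \cite{Sim87}; see also \cite{Wang,CMS}. The additional step here is to show that the normalized volume cannot concentrate on the singular set.

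For Theorem~\ref{thm:char} we estimate $\cW(F)$ in three regions. Near the regular part we use a subcalibration, as in \cite{DPM,Niu1}. Away from the cone we use strict minimality. Near the singular rays we cut the competitor into pieces that are close to competitors for blow-up limits. This is a nonlinear form of the IMS localization for Schr\"odinger operators. To avoid assuming uniform constants, we adapt an argument of Lindner and Seidel \cite{LS} for limit operators.

\section{Notation and Preliminaries}\label{sec:prelim}

Unless indicated otherwise, $C$ and $c$ denote positive dimensional constants.

\subsection*{Minimizing boundaries}

A set $F$ is a \emph{$\Lambda$-minimizer} in $\Omega$ if $\Per(F;\Omega')\leq\Per(G;\Omega')+\Lambda|F\triangle G|$ whenever $F\triangle G\Subset\Omega'\Subset\Omega$. We use open representatives for such sets. The boundary of a set always means the support of its perimeter measure. We need the following facts.

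\begin{enumerate}[(P1)]
\item \emph{Compactness and regularity} \cite[Part~III]{Maggi}. If $\Lambda_j\to0$, a sequence of $\Lambda_j$-minimizers has a subsequence converging in $L^1_{\rm loc}$ to a minimizer. The perimeter measures converge weakly, and the boundaries converge locally in Hausdorff distance. Near regular points of the limit they converge as single graphs in $C^1$, and smoothly if $\Lambda_j=0$. For a minimizer, $\dim\Sing M\leq n-7$, and $cr^n\leq\cH^n(M\cap B_r(x))\leq Cr^n$ if $x\in M$ and $B_r(x)\subset\Omega$.

\item \emph{Strong maximum principle} \cite{Sim87}. If $E\subset F$ are minimizers in $\Omega$ and $x\in\Omega\cap\partial E\cap\partial F$, then $E=F$ near $x$. Hence they agree near the whole component of $\Omega\cap\partial E$, or of $\Omega\cap\partial F$, through $x$.

\item \emph{Weak Harnack inequality} \cite[Theorem~6]{BG}. There is $\beta=\beta(n)\in(0,1)$ with the following property. If $E$ is a minimizer in $B_r(x)$, $x\in M$, and $v\geq0$ is continuous and weakly superharmonic on $\Reg M$, then
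\[
 \int_{M\cap B_{\beta r}(x)}v\,d\cH^n\leq Cr^n\inf_{\Reg M\cap B_{\beta r}(x)}v .
\]
\end{enumerate}

In (P3) no condition is needed at $\Sing M$. This set has zero capacity, so it is removable for the truncations $\min\{v,k\}$; see \cite{Sim87} and \cite[Section~3]{Wang}. Taking $v$ locally constant shows that $\Reg M\cap B_{\beta r}(x)$ lies in one component of $\Reg M\cap B_r(x)$. Thus $M$ is locally connected, each of its components has connected regular part, and entire minimizers have connected boundary. No component of $M$ is compact, since it would be a compactly supported stationary varifold.

\subsection*{The regularity scale}

The function $\rho$ is $1$-Lipschitz and vanishes exactly on $\Sing M$. If minimizers $E_j$ converge to $E$, then $\rho_j\to\rho$ locally uniformly. Indeed, the convergence is smooth near regular points, and curvature bounds pass to the limit.

Let $E$ be entire and nonflat, so that $d\leq\rho<\infty$. By the curvature bound and (P3), $M$ is a single graph in $B_{c\rho(y)}(y)$ for $y\in\Reg M$. Hence there is $\delta_0=\delta_0(n)\in(0,1/100)$ such that, on $\{d<2\delta_0\rho\}$, the signed distance $s$ (positive outside $E$) and the nearest point projection $\pi$ are smooth, with
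\begin{equation}\label{eq:tube}
 |\nabla^2s|\leq C/\rho,\qquad \Delta s=-s\,|A_M|^2\circ\pi+O(s^2/\rho^3).
\end{equation}
For $K\subset\R^{n+1}\setminus\Sing M$ we put $K^+=\bigcup_{x\in K}B_{\rho(x)/2}(x)$.

\subsection*{Competitors}

A competitor $F$ is \emph{outer} if $F\supset E$. Since
\begin{equation}\label{eq:sides}
 D(F)\geq D(F\cup E)+D(F\cap E),
\end{equation}
it suffices to prove our inequalities for outer competitors of $E$ and of its complement. All our hypotheses are invariant under taking complements.

For an outer competitor, let $K_F$ be the support of $\mathbf 1_{F\setminus E}\,dx$. We call $F$ \emph{admissible} if it is outer and $K_F\cap\Sing M=\emptyset$. In that case $\cW(F)<\infty$. We write $\cW(F;Y)$ for the part of the integral $\cW(F)$ over a set $Y$. If $X$ is a Lipschitz field near $K_F$ with $X=\nu_E$ on $M$, the divergence theorem gives, as in \cite[Proposition~4.1]{DPM},
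\begin{equation}\label{eq:calib}
 D(F)=\int_{\partial^*F\cap K_F}(1-X\cdot\nu_F)\,d\cH^n+\int_{F\setminus E}\diver X\,dx .
\end{equation}

Let $Q(\varphi)=\int_M(|\nabla\varphi|^2-|A_M|^2\varphi^2)\,d\cH^n$. If $\varphi\in C_c^\infty(\Reg M)$ and $\partial F_t$ is the normal graph of $t\varphi$, then for any weight $w$ that is continuous near the support of $\varphi$,
\begin{equation}\label{eq:second}
 D(F_t)=\frac{t^2}2Q(\varphi)+o(t^2),\qquad
 \int_{F_t\triangle E}w\,d\,dx=\frac{t^2}2\int_Mw\varphi^2\,d\cH^n+o(t^2).
\end{equation}

\begin{lemma}\label{lem:sigma}
Let $E$ and $E_j$ be nonflat entire minimizers.
\begin{enumerate}[(i)]
\item If $D\geq c\,\cW$ for all admissible competitors of $E$ and of its complement, then $\sigma(E)\geq c$.
\item $\sigma$ is invariant under translations and dilations, and $\sigma(E\times\R^k)=\sigma(E)$.
\item If $E_j\to E$, then $\sigma(E)\geq\limsup\sigma(E_j)$.
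\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F$ be outer. Cover $K_F\cap\Sing M$ by finitely many balls with $\sum r_i^n<\eps$, and let $O$ be their union. Then $E\cup(F\setminus O)$ is admissible and has deficit at most $D(F)+C\eps$. Let $\eps\to0$ and use Fatou's lemma and \eqref{eq:sides}.

(ii) Both $D$ and $\cW$ are homogeneous of degree $n$. On $E\times\R^k$, the functions $d$ and $\rho$ are those of $E$. Slicing a competitor gives $\sigma(E\times\R^k)\geq\sigma(E)$. For the reverse inequality, replace $E$ by $F$ over a ball of radius $T$ in $\R^k$, and let $T\to\infty$.

(iii) Let $F\triangle E\Subset B_R$. After passing to a subsequence and increasing $R$, we may assume $\cH^n((E_j\triangle E)\cap\partial B_R)\to0$. The competitors $F_j=(F\cap B_R)\cup(E_j\setminus B_R)$ of $E_j$ satisfy $\limsup D(F_j)\leq D(F)$. By Fatou's lemma, $\liminf\cW(F_j)\geq\cW(F)$.
\end{proof}

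\begin{lemma}\label{lem:density}
There is $c_0=c_0(n)>0$ with the following property. Let $G$ minimize $D(G)-\int_{G\setminus E}g\,dx$ among outer competitors with $K_G$ in a given compact set. If $x\in K_G$, $B_r(x)\cap M=\emptyset$ and $|g|\leq c_0/r$ on $B_r(x)$, then $|(G\setminus E)\cap B_r(x)|\geq c_0r^{n+1}$.
\end{lemma}

\begin{proof}
The ball is disjoint from $E$. Put $m(t)=|G\cap B_t(x)|>0$. Comparison with $G\setminus B_t(x)$ and the isoperimetric inequality give $c\,m^{n/(n+1)}\leq2m'+c_0m/r$ for a.e.\ $t<r$. For small $c_0$ we absorb the last term and integrate.
\end{proof}

\subsection*{Strict stability and strict minimality}

An area-minimizing hypercone $\C=\partial E$ is \emph{strictly stable} \cite{CHS} if there is $b>0$ with $Q(\varphi)\geq b\int_\C\varphi^2/|x|^2$ for all $\varphi\in C^1_c(\Reg\C\setminus\{0\})$.

Let $\C_1$ be the current carried by $\C\cap B_1$. The cone is \emph{strictly minimizing} \cite{HS} if there is $\Theta>0$ such that $\mathbf M(T)\geq\mathbf M(\C_1)+\Theta r^n$ for every $r\in(0,1)$ and every integral current $T$ with $\partial T=\partial\C_1$ and support disjoint from $B_r$. Equivalently, for all $r>0$,
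\begin{equation}\label{eq:SM}
 D(F)\geq\Theta r^n\quad\text{for all competitors with }\partial F\cap B_r=\emptyset .
\end{equation}
One implication follows by scaling. For the other, project $T$ onto $\overline B_1$ and write $T-\C_1$ as the boundary of a compactly supported integer-valued $BV$ function $f$. By the coarea formula, $F=\{\mathbf 1_E+f\geq1\}$ has $D(F)\leq\mathbf M(T)-\mathbf M(\C_1)$, and $\partial F$ misses $B_r$.

\begin{lemma}\label{lem:necessity}
An area-minimizing hypercone satisfying \eqref{eq:Niu} is strictly stable and strictly minimizing.
\end{lemma}

\begin{proof}
Strict stability follows from \eqref{eq:second}. If $\partial F$ misses $B_r$, then $F\triangle E$ contains $B_r\cap E$ or $B_r\setminus E$. The integral of $d/|x|^2$ over either set is a fixed positive multiple of $r^n$. Compare \cite[Section~2]{Cui}.
\end{proof}

\section{Proofs of the main theorems}

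We deduce the theorems from four estimates. Proposition~\ref{prop:harnack} is proved in Section~\ref{sec:harnack}, and Propositions~\ref{prop:regular}--\ref{prop:rays} are proved in Section~\ref{sec:weighted}.

\subsection{Proof of Theorem \ref{thm:quad}}

We call $(E,F)$ a \emph{$\Lambda$-pair} in $\Omega$ if $\Lambda>0$, $E\subset F$, $E$ is a minimizer in $\Omega$, and $F$ is a $\Lambda$-minimizer in $\Omega$. Write $V_F(Y)=|(F\setminus E)\cap Y|$.

\begin{proposition}\label{prop:harnack}
Let $U\Subset U'$ be bounded open sets. There is $H=H(n,U,U')\geq1$ such that every $\Lambda$-pair in $U'$ satisfies
\[
 V_F(\overline U)\leq H\bigl(V_F(U'\setminus\overline U)+\Lambda\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Fix $U\Subset U'\Subset\Omega$, put $k=2H$, and let $\lambda>0$. By the direct method,
\[
 J(G)=D(G)-\lambda V_G(\overline U)+k\lambda V_G(\overline{U'}\setminus\overline U)
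\]
has a minimizer $G$ among outer competitors with $K_G\subset\overline{U'}$.

If $G'\triangle G\Subset U'$, then $G'\cup E$ belongs to this class. By \eqref{eq:sides}, $D(G'\cup E)\leq D(G')$. Also $(G'\cup E)\triangle G\subset G'\triangle G$. Hence $D(G)\leq D(G')+k\lambda|G'\triangle G|$, and $(E,G)$ is a $k\lambda$-pair in $U'$.

Since $J(G)\leq J(E)=0$ and $D(G)\geq0$, we have $kV_G(U'\setminus\overline U)\leq V_G(\overline U)$. Proposition~\ref{prop:harnack} now gives
\[
 V_G(\overline U)\leq\tfrac12V_G(\overline U)+\tfrac12k^2\lambda .
\]
Thus $V_G(\overline U)\leq k^2\lambda$ and $J(G)\geq-k^2\lambda^2$.

Let $F$ be an outer competitor with $F\setminus E\Subset U$ and $m=|F\setminus E|>0$. Then $D(F)-\lambda m=J(F)\geq-k^2\lambda^2$. The choice $\lambda=m/(2k^2)$ yields $D(F)\geq m^2/(4k^2)$. By \eqref{eq:sides}, the theorem holds with $c=1/(8k^2)$. The statement for balls follows by scaling.
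\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

The three conditions in (a) enter through the following three estimates.

\begin{proposition}\label{prop:regular}
For $0<\lambda\leq1$ there are $\delta\in(0,1)$ and $\Gamma>0$, depending only on $n$ and $\lambda$, with the following property. Let $F$ be an admissible competitor of a nonflat entire minimizer. If $Q(\varphi)\geq\lambda\int_M\varphi^2/\rho^2$ for all $\varphi\in C_c^1(M\cap K_F^+)$, then
\[
 \tfrac\lambda2\,\cW(F)\leq D(F)+\Gamma\,\cW(F;\{d>\delta\rho\}).
\]
\end{proposition}

\begin{proposition}\label{prop:far}
An area-minimizing hypercone is strictly minimizing if and only if, for each $\delta\in(0,1)$, there is $c_\delta>0$ such that all competitors satisfy
\[
 D(F)\geq c_\delta\int_{(F\triangle E)\cap\{d>\delta|x|\}}\frac{dx}{|x|}.
\]
\end{proposition}

\begin{proposition}\label{prop:rays}
Let $\C$ be a nonflat area-minimizing hypercone with $\sigma(N)>0$ for each $N\in\cB(\C)$. There is $\Gamma_0$ such that, for each $\eps>0$, there is $\eta\in(0,1)$ with
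\[
 \cW(F;\{\rho<\eta|x|\})\leq\Gamma_0D(F)+\eps\,\cW(F)
\]
for all admissible $F$.
\end{proposition}

\begin{proof}[Proof of (a) $\Rightarrow$ (b)]
Proposition~\ref{prop:rays} with $\eps=1/2$ gives $\eta_0>0$ such that
\[
 \cW(F)\leq2\Gamma_0D(F)+2\eta_0^{-2}\,\cW_0(F)
\]
for admissible $F$. By \eqref{eq:second}, nonnegative $\varphi\in C_c^\infty(\Reg\C)$ satisfy
\[
 \int_\C\frac{\varphi^2}{\rho^2}\leq2\Gamma_0Q(\varphi)+2\eta_0^{-2}\int_\C\frac{\varphi^2}{|x|^2}.
\]
Approximating $|\varphi|$ extends this to all $\varphi\in C_c^1(\Reg\C)$. Strict stability then gives $\lambda\in(0,1]$ with $Q(\varphi)\geq\lambda\int_\C\varphi^2/\rho^2$.

Take $\delta$ and $\Gamma$ from Proposition~\ref{prop:regular} for this $\lambda$. Then take $\eta$ from Proposition~\ref{prop:rays} with $\eps=\lambda/(4\Gamma)$. At points where $d>\delta\rho$ and $\rho\geq\eta|x|$, we have $d>\delta\eta|x|$ and $d/\rho^2\leq1/(\eta|x|)$. Propositions~\ref{prop:far} and~\ref{prop:rays} therefore give
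\[
 \cW(F;\{d>\delta\rho\})\leq\Bigl(\Gamma_0+\frac1{\eta\,c_{\delta\eta}}\Bigr)D(F)+\frac{\lambda}{4\Gamma}\cW(F).
\]
Insert this into Proposition~\ref{prop:regular} and absorb the last term. This bounds $\cW(F)$ by a fixed multiple of $D(F)$ for all admissible $F$. Lemma~\ref{lem:sigma}(i) gives $\sigma(E)>0$.
\end{proof}

\begin{proof}[Proof of (b) $\Rightarrow$ (a)]
Since $\rho\leq|x|$, inequality \eqref{eq:Niu} holds, and Lemma~\ref{lem:necessity} gives both strictness conditions. By Lemma~\ref{lem:sigma}, $\sigma(N)\geq\sigma(E)$ for $N\in\cB(\C)$.
\end{proof}

The last assertion of Theorem~\ref{thm:char} follows from (a) $\Rightarrow$ (b) and Lemma~\ref{lem:necessity}.

\subsection{Proof of Theorem \ref{thm:conical}}

By dilation invariance, $\cB(\C)$ consists of the nonflat limits of $(E-x_j)/r_j$ with $r_j/|x_j|\to0$. Hence it is closed under translations, dilations and nonflat limits. The same is true of its union $\mathcal K$ with the translates of $E$. Moreover, $(E-x_j)/r_j$ is invariant under $y\mapsto(1+tr_j)y+tx_j$ when $1+tr_j>0$. So if $x_j\to p\in\mathbb S^n$ and $r_j\to0$, the limit is invariant under translations along $p$.

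\begin{proof}[Proof of Theorem~\ref{thm:conical}]
Up to a rigid motion, each $T\in\mathcal K$ has the form $T_0\times\R^k$, where $\partial T_0$ is the cross-section. If $\sigma(E)>0$, then $\sigma(T_0)=\sigma(T)\geq\sigma(E)$ by Lemma~\ref{lem:sigma}. Theorem~\ref{thm:char} shows that $\partial T_0$ is strictly stable and strictly minimizing.

Conversely, suppose that all cross-sections have both properties. We prove $\sigma(T)>0$ by downward induction on $k$. There is nothing to prove for $k\geq n$. If $N\in\cB(\partial T_0)$, then $N\times\R^k$ belongs to $\mathcal K$ and is invariant in at least $k+1$ independent directions. By induction, $\sigma(N)>0$. Theorem~\ref{thm:char} gives $\sigma(T)=\sigma(T_0)>0$.

Finally, assume that the tangent cones at nonzero singular points are regular cones times a line. Let $N=\lim(E-x_j)/r_j\in\cB(\C)$, with $x_j\in\mathbb S^n$ and $x_j\to p$. Since $N$ is nonflat, $p$ is singular. Put $t_j=|x_j-p|$, and suppose that $t_j/r_j\to\infty$. Along a subsequence, $(E-p)/t_j$ converges to a tangent cone with singular set $\R p$, and $(x_j-p)/t_j$ converges to a unit vector orthogonal to $p$. Then $\rho(x_j)/t_j$ is bounded below, so $\rho(x_j)/r_j\to\infty$. This makes $N$ flat, a contradiction. Hence $t_j/r_j$ is bounded along a subsequence, and $N$ is a translate of a tangent cone at $p$. In $\R^9$ the assumption is automatic, because area-minimizing hypercones in $\R^8$ are regular.
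\end{proof}

\subsection{Proof of Proposition \ref{prop:product}}

\begin{proof}
Write $x=(x',y)$ with $y\in\R^3$. Let $F$ be outer, and split $\nu_F=(\nu',\nu_y)$. The integral of $|\nu'|$ over $\partial^*F$ in a large box is the integral of the perimeters of the slices $y=\mathrm{const}$. Since $\C'$ is minimizing,
\[
 D(F)\geq\int_{\partial^*F}(1-|\nu'|)\,d\cH^n\geq\frac12\int_{\partial^*F}|\nu_y|^2\,d\cH^n .
\]
For a.e.\ $t\in(0,1)$, the competitor $E\cup(F\cap\{d<t|x|\})$ gives
\[
 \Per(F;\{d>t|x|\})\leq D(F)+\cH^n\bigl((F\setminus E)\cap\{d=t|x|\}\bigr).
\]
Multiply by $2t$ and integrate. The coarea formula and $|\nabla(d/|x|)|\leq2/|x|$ yield
\[
 \int_{\partial^*F}\frac{d^2}{|x|^2}\,d\cH^n\leq D(F)+4\cW_0(F).
\]
The bounded field $(0,y)\,d/|x|^2$ vanishes on the cone. Since $d$ does not depend on $y$, its divergence is at least $d/|x|^2$. The divergence theorem and the Cauchy--Schwarz inequality give
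\[
 \cW_0(F)^2\leq\Bigl(\int_{\partial^*F}|\nu_y|\frac d{|x|}\,d\cH^n\Bigr)^2\leq2D(F)\bigl(D(F)+4\cW_0(F)\bigr).
\]
Thus $\cW_0(F)\leq(4+\sqrt{18})D(F)\leq9D(F)$. We conclude by \eqref{eq:sides} and Lemma~\ref{lem:necessity}.
\end{proof}

\section{The Harnack inequality for the enclosed volume}\label{sec:harnack}

We first describe the normalized volume near the regular part. Then we rule out concentration on the singular set. For a sequence of pairs $(E_j,F_j)$ we write $V_j=V_{F_j}$.

\begin{lemma}\label{lem:linear}
Let $(E_j,F_j)$ be $\Lambda_j$-pairs in a bounded open set $\Omega$, converging to $(E,F)$. Let $O\subset\Omega$ be open, and suppose $V_j(O)+\Lambda_j\leq h_j\to0$. Let $\Sigma$ be the union of the components of $M=\Omega\cap\partial E$ that meet $O$. Then $F=E$ in $O$ and near $\Sigma$. Moreover, there are a subsequence and a nonnegative $u\in L^1_{\rm loc}(M)$ such that
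\[
 \limsup_{j\to\infty}\frac{V_j(K)}{h_j}\leq\int_{K\cap M}u\,d\cH^n
\]
for every compact $K\subset\Omega$ such that $F=E$ near $K$ and $K\cap M\subset\Reg\Sigma$.
\end{lemma}

\begin{proof}
Both limits are minimizers, and they agree in $O$. By (P2) they agree near $\Sigma$.

Over any relatively compact domain in $\Reg\Sigma$, the boundaries of $E_j$ and $F_j$ are, for large $j$, normal graphs of functions $g_j\leq\tilde g_j$ that tend to zero in $C^1$. The first graph is minimal, and the second has weak mean curvature bounded by $\Lambda_j$. Subtract the two equations. Then $u_j=\tilde g_j-g_j\geq0$ solves a linear equation in divergence form. Its coefficients converge uniformly to those of $\Delta_M+|A_M|^2$, and its right side is bounded by $2\Lambda_j$.

Each component of $\Reg\Sigma$ contains a small closed disc inside $O$. The integral of $u_j$ over this disc is at most $2V_j(O)\leq2h_j$ for large $j$. The Harnack inequality with bounded right side \cite[Theorems~8.17 and~8.18]{GT} shows that $u_j/h_j$ is locally bounded on $\Reg\Sigma$, uniformly in $j$. By the interior H\"older and energy estimates, a subsequence converges locally uniformly to a function $u\geq0$ with
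\[
 \bigl|\Delta_Mu+|A_M|^2u\bigr|\leq2
\]
in the weak sense. Put $u=0$ on $M\setminus\Sigma$. Suppose $\Omega\subset B_R$. Since $\Delta_M|x|^2=2n$, the function $u+(R^2-|x|^2)/n$ is positive and superharmonic on $\Reg M$. By (P3), $u$ is integrable near every point of $M$, including the singular ones.

Let $K$ be as in the statement. By (P1), each point of $K\setminus M$ has a neighborhood in which $F_j=E_j$ for large $j$. Near $K\cap M$, the set $F_j\setminus E_j$ is the region between the two graphs. The estimate follows from the uniform convergence of $u_j/h_j$.
\end{proof}

Fix $\theta=\theta(n)\in(0,\beta/4)$ such that, whenever $E$ is a minimizer in $B_1(x)$ and $x\in M$, some point of $M\cap B_\beta(x)$ has $\rho>2\theta$. Such a constant exists by (P1). Otherwise a limit of counterexamples would have no regular point near $x$.

\begin{lemma}\label{lem:nonconc}
There is $H_0=H_0(n)$ such that, for every $\Lambda$-pair in $\Omega$ and every ball with $r\leq1$ and $B_{6r}(x)\subset\Omega$,
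\begin{equation}\label{eq:nonconc}
 V_F(B_r(x))\leq H_0\Bigl(V_F\bigl(B_{5r}(x)\cap\{\rho>\theta r\}\bigr)+\Lambda r^n\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For a fixed pair, the least constant that works for all these balls is at most $|B_1|/\Lambda$, hence finite. Suppose that there are $\Lambda_j$-pairs whose least constants $H_j$ tend to infinity.

For each $j$, choose a ball, of radius $r_j\leq1$, on which \eqref{eq:nonconc} fails with constant $H_j/2$. Translate and dilate it to $B_1$. The dilated $F_j$ is a $\Lambda_jr_j$-minimizer, and hence a $\Lambda_j/r_j$-minimizer. Rename $\Lambda_j/r_j$ as $\Lambda_j$. Then \eqref{eq:nonconc} still holds with constant $H_j$ for radii at most $1$, and
\begin{equation}\label{eq:extremal}
 V_j(B_1)\geq\tfrac12H_jh_j,\qquad h_j:=V_j(B_5\cap\{\rho_j>\theta\})+\Lambda_j .
\end{equation}
In particular $h_j\to0$. For $t<1$, the set $B_5\cap\{\rho_j>t\}$ does not change if we restrict the pair to $B_6$. We do so and pass to limits $E\subset F$ in $B_6$. Lemma~\ref{lem:linear} applies with $O=B_5\cap\{\rho>2\theta\}$. By (P3) and the choice of $\theta$, we have $\Sigma\supset M\cap B_4$.

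We claim that $F=E$ in $B_2$. This is known in $O$. If $z\in B_2\setminus O$, there is $x\in M\cap B_3$ with $|x-z|\leq2\theta<\beta$. Since $F=E$ near $M\cap B_1(x)$, this set is open and closed in $\partial F\cap B_1(x)$. By (P3) for $F$, we get $\partial F\cap B_\beta(x)\subset M$. Thus $\mathbf 1_F-\mathbf 1_E$ is locally constant in $B_\beta(x)$. It vanishes near $x$, so it vanishes near $z$. This proves the claim.

Let $S=\Sing M\cap\overline B_1$, fix $t<1/6$, and let $\{x_i\}$ be a maximal $t$-separated subset of $S$. The compact set $K=\overline B_1\setminus\bigcup B_t(x_i)$ contains no singular points. Apply \eqref{eq:nonconc} with constant $H_j$ on each $B_t(x_i)$. For large $j$ we obtain
\[
 V_j(B_1)\leq V_j(K)+H_j\sum_i\Bigl(V_j\bigl(\overline B_{5t}(x_i)\cap\{\rho\geq\theta t/2\}\bigr)+\Lambda_jt^n\Bigr).
\]
Divide by $H_jh_j$ and let $j\to\infty$. By Lemma~\ref{lem:linear}, $V_j(K)=O(h_j)$, so the first term disappears. The balls $\overline B_{5t}(x_i)$ have bounded overlap. Hence \eqref{eq:extremal}, Lemma~\ref{lem:linear} and the lower area bound give
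\[
 \frac12\leq\sum_i\Bigl(\int_{M\cap\overline B_{5t}(x_i)}u\,d\cH^n+t^n\Bigr)
 \leq C\int_{M\cap\{\dist(\cdot,S)\leq5t\}}(u+1)\,d\cH^n .
\]
The right side tends to zero with $t$, because $u\in L^1_{\rm loc}(M)$ and $\cH^n(S)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harnack}]
Put $O=U'\setminus\overline U$. Suppose that there are pairs with $V_j(\overline U)/h_j\to\infty$, where $h_j=V_j(O)+\Lambda_j$. Then $h_j\to0$. Pass to limits $E\subset F$, which agree in $O$.

Every component of $U'\cap\partial E$, of $U'\cap\partial F$, and of $U'$ meets $O$, since otherwise it would be compact. By (P2), $F=E$ near both boundaries. Thus $\mathbf 1_F-\mathbf 1_E$ is locally constant, and $F=E$ in $U'$. Lemma~\ref{lem:linear} now gives $V_j(K)=O(h_j)$ along a subsequence, for each compact $K\subset U'\setminus\Sing M$.

Cover $\overline U$ by finitely many balls $B_r(x_i)$ with $r\leq1$ and $B_{6r}(x_i)\subset U'$. For large $j$, the sets $B_{5r}(x_i)\cap\{\rho_j>\theta r\}$ lie in one such compact set. Lemma~\ref{lem:nonconc} gives $V_j(\overline U)=O(h_j)$, a contradiction.
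\end{proof}

\section{The three weighted estimates}\label{sec:weighted}

\subsection*{A subcalibration near the regular part}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
The manifold $M\cap K_F^+$ has no compact component. By the hypothesis on $Q$, it carries a positive solution of
\[
 \Delta_M\phi+|A_M|^2\phi+\lambda\rho^{-2}\phi=0 .
\]
This follows from the exhaustion argument of \cite[Theorem~1]{FCS}, which applies to any noncompact domain and to a locally Lipschitz potential. Put $\xi=\nabla\log\phi$.

Let $x$ be near $K_F$ with $d(x)<\delta_0\rho(x)$. The ball of radius $\rho(x)/4$ about $\pi(x)$ lies in $K_F^+$. The Harnack and Schauder estimates give $\rho|\xi|+\rho^2|\nabla\xi|\leq C$ at $\pi(x)$. At such points $x$, define the unit field
\[
 Y=\frac{\nabla s-s\,\xi\circ\pi}{\sqrt{1+s^2|\xi\circ\pi|^2}} .
\]
It equals $\nu_E$ on $M$. Using \eqref{eq:tube} and $\diver_M\xi+|\xi|^2=\Delta_M\phi/\phi$, we compute
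\[
 \diver Y=-s\bigl(|A_M|^2+\diver_M\xi+|\xi|^2\bigr)\circ\pi+O\Bigl(\frac{s^2}{\rho^3}\Bigr)
 =\frac{\lambda s}{\rho^2}+O\Bigl(\frac{s^2}{\rho^3}\Bigr).
\]
Choose $\delta=\delta(n,\lambda)<\delta_0/2$ so that $\diver Y\geq\lambda d/(2\rho^2)$ where $0<s<2\delta\rho$.

Let $\zeta=\min\{1,(2-d/(\delta\rho))_+\}$. Its gradient vanishes a.e.\ outside $\{\delta\rho<d<2\delta\rho\}$, and there $|\nabla\zeta|\leq2\delta^{-2}d/\rho^2$. Apply \eqref{eq:calib} to $X=\zeta Y$ and discard the boundary term, which is nonnegative. We obtain
\[
 D(F)\geq\tfrac\lambda2\,\cW(F;\{d\leq\delta\rho\})-2\delta^{-2}\,\cW(F;\{d>\delta\rho\}).
\]
This is the assertion, with $\Gamma=1+2\delta^{-2}$.
\end{proof}

We shall also need the following consequence. On a bounded range of scales, the weighted inequality passes from a limit back to the approximating sequence.

\begin{lemma}\label{lem:persist}
Let $E_j\to E$ be nonflat entire minimizers, let $0<\lambda<\min\{1,\sigma(E)\}$, and let $R>1$. For large $j$, every admissible competitor $F$ of $E_j$ with $K_F\subset\overline B_R\cap\{\rho_j\geq1/R\}$ satisfies $D(F)\geq\frac\lambda2\cW(F)$.
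\end{lemma}

\begin{proof}
Let $K=\overline B_R\cap\{\rho\geq1/(2R)\}$. For large $j$, this set contains $K_F$ and avoids the singular set of $M_j=\partial E_j$. Let $G_j$ minimize $D-\frac\lambda2\cW$ among outer competitors of $E_j$ with $K_{G_j}\subset K$. It suffices to show that the minimum is nonnegative.

The minimum is at most zero, and the weights $d_j/\rho_j^2$ converge uniformly on $K$. So the perimeters of the $G_j$ are locally bounded. By lower semicontinuity and (P1), any subsequential limit $G$ is a competitor of $E$ with $D(G)\leq\frac\lambda2\cW(G)$. Since $\lambda<\sigma(E)$, we get $G=E$. Hence $|G_j\setminus E_j|\to0$. With $\delta$ from Proposition~\ref{prop:regular}, Lemma~\ref{lem:density} then shows that $K_{G_j}\subset\{d_j\leq\delta\rho_j\}$ for large $j$.

By \eqref{eq:second}, $Q(\varphi)\geq\sigma(E)\int_M\varphi^2/\rho^2$ on $\Reg M$. The sets $K_{G_j}^+$ lie in a fixed compact set disjoint from $\Sing M$, near which $M_j\to M$ smoothly. So for large $j$, the same inequality holds on $M_j\cap K_{G_j}^+$ with constant $\lambda$. Proposition~\ref{prop:regular} gives $D(G_j)\geq\frac\lambda2\cW(G_j)$.
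\end{proof}

\subsection*{The estimate away from the cone}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
For small $\delta$, the set $\{d>\delta|x|\}$ meets both sides of the cone. The inequality then implies \eqref{eq:SM}, as in Lemma~\ref{lem:necessity}.

Conversely, assume \eqref{eq:SM}, and put $w=|x|^{-1}\mathbf 1_{\{d>\delta|x|\}}$. Suppose that the inequality fails for outer competitors. Then there are $\eps_j\to0$ and $R_j$ such that $D(G)-\eps_j\int_{G\setminus E}w$ has a negative minimum among outer competitors with $K_G\subset\overline B_{R_j}$. Let $G_j$ be a minimizer. Let $x_j$ be a point of largest norm in the support of $w\mathbf 1_{G_j\setminus E}\,dx$. Both terms of the functional are homogeneous of degree $n$, so we may assume $|x_j|=1$. Then $d(x_j)\geq\delta$, and for large $j$,
\[
 D(G_j)\leq\eps_j\int_{B_1}\frac{dx}{|x|}\longrightarrow0,\qquad
 |(G_j\setminus E)\cap B_{\delta/2}(x_j)|\geq c_0(\delta/2)^{n+1}.
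\]
The second bound comes from Lemma~\ref{lem:density}.

Since $E$ is a minimizer, no compactly supported change of $G_j$ lowers its perimeter by more than $D(G_j)$. The usual comparison proof of compactness therefore shows that a subsequence converges in $L^1_{\rm loc}$ to an entire minimizer $G\supset E$. By the volume bound, $G\neq E$.

The sets $\C$ and $\partial G$ are connected, so (P2) shows that they are disjoint. Thus $B_{2r}\subset G$ for some $r>0$, and $|B_{2r}\setminus G_j|\to0$. By slicing, there are $r_j\in(r,2r)$ with
\[
 D(G_j\cup B_{r_j})\leq D(G_j)+r^{-1}|B_{2r}\setminus G_j|\longrightarrow0 .
\]
The boundary of $G_j\cup B_{r_j}$ misses $B_r$. This contradicts \eqref{eq:SM}.
\end{proof}

\subsection*{Cutting a competitor}

Let $F$ be an admissible competitor of a nonflat entire minimizer $E$. Cutting $F$ along a wall costs an amount linear in its height, whereas $\cW$ is quadratic. We therefore flatten $F$ near the wall before cutting.

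To measure the cost, let
\[
 X=\Bigl(1-\frac{s^2}{\delta_0^2\rho^2}\Bigr)_+\nabla s,\qquad
 \mu_F(Y)=\int_{\partial^*F\cap Y}(1-X\cdot\nu_F)\,d\cH^n+\cW(F;Y).
\]
By \eqref{eq:tube}, $|\diver X|\leq Cd/\rho^2$. Hence \eqref{eq:calib} gives
\begin{equation}\label{eq:mass}
 \mu_F(\R^{n+1})\leq D(F)+C\,\cW(F).
\end{equation}
Also $1-X\cdot\nu_F\geq1/4$ where $d\geq\delta_0\rho/2$, and
\begin{equation}\label{eq:tilt}
 1-X\cdot\nu_F\geq c\Bigl(\frac{d^2}{\rho^2}+|\nu_F-\nabla s|^2\Bigr)\quad\text{where }d<\delta_0\rho/2 .
\end{equation}

\begin{lemma}\label{lem:cut}
Let $Z\neq\emptyset$ be closed, and let $Z^*=\{x:\dist(x,Z)<\rho(x)/2\}$. There is an admissible $F'$, equal to $F$ outside $Z^*$, such that
\[
 K_{F'}\subset K_F^+\setminus Z,\qquad D(F')\leq D(F)+C\mu_F(Z^*).
\]
\end{lemma}

\begin{proof}
We work off $\Sing M$. Put $z=\dist(\cdot,Z)/\rho$, so that $|\nabla z|\leq2/\rho$ where $z\leq1$. Choose a locally Lipschitz $\chi$ with values in $[0,1]$ and $|\nabla\chi|\leq C/\rho$, such that
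\[
 \chi=1\ \text{ if }z\leq\tfrac15\text{ and }d\leq\tfrac12\delta_0\rho,\qquad
 \chi=0\ \text{ if }z\geq\tfrac25\text{ or }d\geq\delta_0\rho .
\]
Define $\Pi(x)=x-\chi\,s_+\nabla s$. This map fixes $\overline E$ and sends the complement of $E$ into itself. It satisfies $|D\Pi|\leq C$ and $|\Pi(x)-x|\leq\rho(x)/100$. In particular, it maps $\{z<2/5\}$ into $Z^*$ and is the identity elsewhere. Also, $z(\Pi(x))<1/10$ implies $z(x)<1/5$.

We claim that the tangential Jacobian of $\Pi$ on $\partial^*F$ satisfies
\begin{equation}\label{eq:jac}
 J\Pi\leq1+C(1-X\cdot\nu_F)\mathbf 1_{Z^*}\qquad\cH^n\text{-a.e.}
\end{equation}
This is clear on $M$, outside $Z^*$, and where $d\geq\delta_0\rho/2$. At the remaining points put $\nu=\nabla s$, and let $P$ be the orthogonal projection onto $\nu^\perp$. For a unit vector $e$ tangent to $\partial^*F$,
\[
 D\Pi\,e=(I-\chi s\nabla^2s)Pe+\bigl((1-\chi)\,e\cdot\nu-s\,\partial_e\chi\bigr)\nu .
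\]
The two terms are orthogonal. By \eqref{eq:tube}, $s\nabla^2s=O(d/\rho)$ and its trace is $O(d^2/\rho^2)$. So the first term has Jacobian at most $1+Cd^2/\rho^2$. The second term changes the Gram matrix by $O(|\nu_F-\nu|^2+d^2/\rho^2)$. Now \eqref{eq:tilt} gives \eqref{eq:jac}.

The push-forward under $\Pi$ of the current of $F\setminus E$ is represented by an integer-valued $BV$ function $f$; see \cite[Sections~26--27]{Sim83}. By the area formula, $f=0$ a.e.\ outside $\Pi(F\setminus E)$, and $f=\mathbf 1_{F\setminus E}$ outside $Z^*$. Since $\Pi$ fixes $M$, the boundary of the current $\mathbf 1_E+f$ is obtained from that of $F$ by pushing forward its part near $K_F$. Put $F_1=\{\mathbf 1_E+f\geq1\}$. This is an admissible competitor with $K_{F_1}\subset\Pi(K_F)\subset K_F^+$, and it equals $F$ outside $Z^*$. The coarea formula and \eqref{eq:jac} give
\[
 D(F_1)\leq D(F)+C\mu_F(Z^*).
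\]

Points outside $E$ with $z\leq1/5$ and $d\leq\delta_0\rho/2$ are mapped into $M$. So, up to a null set, $(F_1\setminus E)\cap\{z<1/10\}$ lies in the image of $(F\setminus E)\cap Z^*\cap\{d>\delta_0\rho/2\}$. On the latter set $1/\rho\leq Cd/\rho^2$. Hence
\[
 \int_0^{1/10}\cH^n\bigl((F_1\setminus E)\cap\{z=t\}\bigr)\,dt
 \leq\int_{(F_1\setminus E)\cap\{z<1/10\}}\frac2\rho\,dx\leq C\mu_F(Z^*).
\]
Set $F'=E\cup(F_1\cap\{z>t\})$ and $F''=E\cup(F_1\cap\{z<t\})$. For a.e.\ $t$,
\[
 D(F')+D(F'')=D(F_1)+2\cH^n\bigl((F_1\setminus E)\cap\{z=t\}\bigr).
\]
Since $D(F'')\geq0$, a suitable $t\in(0,1/10)$ gives the required $F'$.
\end{proof}

We say that an admissible competitor $G$ has \emph{size at most $R$} if
\[
 |x-y|\leq R\rho(x)\quad\text{and}\quad\rho(y)\geq\rho(x)/R\qquad\text{for all }x,y\in K_G .
\]

\begin{lemma}\label{lem:pieces}
For each $\tau>0$ there is $R=R(n,\tau)$ with the following property. For every admissible $F$ there are finitely many admissible $F_i$ of size at most $R$, with $K_{F_i}\subset K_F^+$, such that for all Borel sets $Y$,
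\[
 \sum_iD(F_i)\leq D(F)+e,\qquad \cW(F;Y)\leq\sum_i\cW(F_i;Y)+e,
\]
where $e=\tau\,(D(F)+\cW(F))$.
\end{lemma}

\begin{proof}
Let $L$ be large. Choose $t\in[0,L)$ and $v\in[0,1)^{n+1}$ independently and uniformly at random. For $k\in\mathbb Z$, consider the layer
\[
 \{t+kL<\log\rho<t+(k+1)L\}.
\]
Intersect it with the open cubes of the standard grid of side $\ell_k=Le^{t+(k+1)L}$, translated by $\ell_kv$. This gives disjoint open cells. Let $Z$ be the complement of their union.

Fix $x$ with $\rho(x)>0$. On $B_{\rho(x)/2}(x)$, the function $\log\rho$ oscillates by at most $\log3$. So this ball lies in a single layer except with probability at most $(\log3)/L$. If it lies in layer $k$, its diameter is at most $\ell_k/L$, and it meets a face of the grid with probability at most $(n+1)/L$. Thus $x\in Z^*$ with probability at most $C/L$. By Fubini's theorem and \eqref{eq:mass}, some choice of $t$ and $v$ gives
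\[
 \mu_F(Z^*)\leq\frac CL\bigl(D(F)+\cW(F)\bigr).
\]

Take $F'$ from Lemma~\ref{lem:cut}. The compact set $K_{F'}$ is covered by finitely many cells $O_i$. The competitors $F_i=E\cup(F'\cap O_i)$ have size at most $\sqrt{n+1}\,Le^L$. The compact sets $K_{F_i}$ are disjoint, so $\sum D(F_i)=D(F')$. Finally, $\cW(F;Y)\leq\cW(F';Y)+\mu_F(Z^*)$. It remains to choose $L$ large in terms of $n$ and $\tau$.
\end{proof}

\subsection*{The estimate near the singular rays}

The next proof follows the nested localization of \cite{LS}.

\begin{lemma}\label{lem:uniform}
Let $\mathcal K$ be a family of nonflat entire minimizers in $\R^{n+1}$ that is closed under translations, dilations and nonflat limits. If $\sigma>0$ on $\mathcal K$, then $\inf_{\mathcal K}\sigma>0$.
\end{lemma}

\begin{proof}
We may add the complements of its members to $\mathcal K$. Write $q(F)=D(F)/\cW(F)$ when $\cW(F)>0$. If $q(F)\leq1$ and $\tau\leq1/4$, then one of the pieces in Lemma~\ref{lem:pieces} satisfies
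\[
 q(F_i)\leq\frac{q(F)+2\tau}{1-2\tau}\leq q(F)+8\tau .
\]

Suppose that the infimum is zero. By Lemma~\ref{lem:sigma}(i), for each $k$ some $N_k\in\mathcal K$ has an admissible competitor $F^{k+1}$ with $q(F^{k+1})\leq2^{-k}$. For $l=k,k-1,\dots,1$, apply the preceding observation to $F^{l+1}$ with $\tau=2^{-l-3}$. This gives a competitor $F^l$ of $N_k$, of size at most $R(n,2^{-l-3})$, with
\[
 q(F^l)\leq2^{1-l},\qquad K_{F^l}\subset K_{F^{l+1}}^+ .
\]

Choose $x_1\in K_{F^1}$. Translate and dilate so that $x_1=0$ and $\rho(0)=1$. There are points $x_l\in K_{F^l}$ with $|x_l-x_{l+1}|<\rho(x_{l+1})/2$. Consecutive values of $\rho$ along this chain differ by a factor of at most $2$. Together with the size bounds, this gives numbers $R_l$, independent of $k$, such that
\[
 K_{F^l}\subset\overline B_{R_l}\cap\{\rho\geq1/R_l\}\qquad(l\leq k).
\]
A subsequence of the normalized $N_k$ converges to a minimizer $N$ with $\rho(0)=1$. Thus $N\in\mathcal K$. Choose $0<\lambda<\min\{1,\sigma(N)\}$. For each fixed $l$, Lemma~\ref{lem:persist} gives $\lambda/2\leq2^{1-l}$. This is impossible for large $l$.
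\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rays}]
By Lemma~\ref{lem:uniform}, there is $\lambda\in(0,1)$ with $\sigma(N)>\lambda$ for all $N\in\cB(\C)$. Put $\tau=\min\{1/2,\eps\lambda/4\}$, and take $R$ from Lemma~\ref{lem:pieces}.

We claim that there is $\eta\in(0,1)$ such that $D(G)\geq\frac\lambda2\cW(G)$ whenever $G$ has size at most $R$ and $K_G$ meets $Y=\{\rho<\eta|x|\}$. Otherwise there are counterexamples $G_j$ and points $x_j\in K_{G_j}$ with $\rho(x_j)/|x_j|\to0$. A subsequence of $(E-x_j)/\rho(x_j)$ converges to a minimizer whose regularity scale at the origin is $1$. This limit belongs to $\cB(\C)$. The rescaled $G_j$ then contradict Lemma~\ref{lem:persist}, which proves the claim.

Now decompose an admissible $F$ by Lemma~\ref{lem:pieces}. If $K_{F_i}$ misses $Y$, then $\cW(F_i;Y)=0\leq D(F_i)$. The other pieces satisfy the claim. Therefore
\[
 \cW(F;Y)\leq\frac2\lambda\sum_iD(F_i)+e\leq\frac2\lambda\bigl(D(F)+2e\bigr)\leq\frac4\lambda D(F)+\eps\,\cW(F).
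\]
This proves the proposition with $\Gamma_0=4/\lambda$.
\end{proof}

\end{document}
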